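\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Rm}{Rm}
\def\bR{\mathbb{R}}
\def\cR{\EuScript{R}}
\def\cH{\EuScript{H}}
\def\cL{\EuScript{L}}
\def\cP{\EuScript{P}}
\def\Wu{\mathscr{W}^{\rm u}}
\def\Ws{\mathscr{W}^{\rm s}}

\begin{document}

\title[Slow growth for rank 1 geodesic flows]{Slow growth of the derivative for\\ geodesic flows of rank 1 manifolds}
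\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for the geodesic flow of a closed rank 1 manifold of nonpositive curvature the set of vectors whose Lyapunov exponents all vanish is either empty or of full Hausdorff dimension. For surfaces this confirms a conjecture of Burns and Gelfert, and the dimension stays full if the derivative is required to grow at a given stretched exponential rate or, when there is a closed flat geodesic, polynomially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ and nonpositive sectional curvature, with geodesic flow $(g^t)_{t\in\bR}$ on $T^1M$. We always assume that $M$ has \emph{rank $1$}. This means that the set $\cR$ of vectors whose geodesic carries no nonzero orthogonal parallel Jacobi field is nonempty. The set $\cR$ is then open and dense, and we put $\cH\eqdef T^1M\setminus\cR$. Denote by $u(v)\ge0$ the trace of the second fundamental form of the unstable horosphere of $v$. We study the level sets
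\[
 \cL^\pm(\alpha)\eqdef\Big\{v\in T^1M\colon\lim_{t\to\pm\infty}\frac1t\int_0^tu(g^sv)\,ds=\alpha\Big\},
 \quad \cL(\alpha)\eqdef\cL^-(\alpha)\cap\cL^+(\alpha).
\]
At a Lyapunov regular vector the limit is the sum of the positive Lyapunov exponents, and $\cL(0)$ is the set of Lyapunov regular vectors all of whose exponents are zero (see Section~\ref{s:level}). Let $\alpha_1>0$ be the mean of $u$ with respect to the normalized restriction of the Liouville measure to $\cR$. A complete geodesic $\gamma$ is \emph{flat} if the curvature operator $\Rm(\cdot,\dot\gamma)\dot\gamma$ vanishes along it.

\begin{mtheo}\label{t:A}
Suppose that $M$ contains a flat geodesic or, equivalently, that $\cL^+(0)$ is nonempty. Let $\alpha^-,\alpha^+\in[0,\alpha_1]$. Then for every nonempty open set $O\subset T^1M$
\[
 \dimH\big(\cL^-(\alpha^-)\cap\cL^+(\alpha^+)\cap O\big)=2n-1.
\]
Moreover, for every $v\in\cR$ and $\varepsilon>0$ the local unstable and stable manifolds of $v$ satisfy
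\[
 \dimH\big(\cL^+(\alpha^+)\cap\Wu_\varepsilon(v)\big)
 =\dimH\big(\cL^-(\alpha^-)\cap\Ws_\varepsilon(v)\big)=n-1.
\]
\end{mtheo}

A nonpositively curved closed surface has rank $1$ if and only if its Euler characteristic is negative. Its flat geodesics are those tangent to $\cH$, and they exist precisely when the flow is not Anosov \cite{Ebe}. Hence $\dimH\cL(0)=3$ for every such surface whose flow is not Anosov. In fact, much smaller subsets of $\cL(0)$ already have this dimension.

\begin{mtheo}\label{t:B}
Suppose that $n=2$ and that the flow is not Anosov. Then for every $\beta\in(0,1)$ and $a>0$ the set
\[
 \Big\{v\in T^1M\colon\lim_{t\to\pm\infty}\frac{\log\|dg^t_v\|}{|t|^\beta}=a\Big\}
\]
meets every nonempty open set in a set of Hausdorff dimension $3$.
\end{mtheo}

Given $p>0$, let $\cP(p)\eqdef\{v\in T^1M\colon\|dg^t_v\|=O(|t|^p)\text{ as }t\to\pm\infty\}$.

\begin{mtheo}\label{t:C}
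Suppose that $n=2$.
\begin{itemize}
\item[(1)] If $M$ contains a closed flat geodesic, then there is $C>0$ such that $\dimH\cP(p)\ge3-C/p$ for all large $p$. In particular, the vectors with polynomially growing derivative form a set of Hausdorff dimension $3$.
\item[(2)] If $\cH$ is a finite union of closed orbits, then $\dimH\cP(p)\le3-1/(3p+2)$ for every $p>0$.
\end{itemize}
\end{mtheo}

For a real analytic surface $\cH$ is a finite union of closed orbits (see \cite[Section 1]{BCFT}). Thus, for every analytic example which is not Anosov, the codimension of $\cP(p)$ has exact order $1/p$.

The sets $\cL(\alpha)$ were investigated for surfaces by Burns and Gelfert \cite{BurGel}. When $\cH\ne\emptyset$, they obtained $\dimH\cL(\alpha)=3$ for $\alpha\in(0,\alpha_1]$ and expected the same value at $\alpha=0$. Park and Wang \cite{ParWan} extended the dimension bounds for positive exponents to surfaces without focal points. The closest result to ours is that of Gelfert \cite[Theorem 1]{Gel}. For surfaces with an expansive flow which is not Anosov, she proved that $\cL^+(0)$ has dimension $1$ in the local unstable manifolds of a dense set of vectors, and she stated $\dimH\cL(0)=3$ as a conjecture. Theorem~\ref{t:A} proves this conjecture, removes expansivity, and holds in every dimension. It applies, for instance, to the graph manifolds of Gromov \cite{Gro}, where the circle fibers of the product pieces are flat geodesics. We know of no earlier result on the dimension of $\cL(0)$ for $n\ge3$, nor on the growth rates in Theorems~\ref{t:B} and~\ref{t:C}. Note that on a surface $\cL(0)$ has zero Liouville measure by the recent ergodicity theorem of Rodriguez Hertz, Rodriguez Hertz, and Wu \cite{RRW}, which we do not use.

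Two obstacles are pointed out in \cite{Gel}. The local product structure need not be Lipschitz, so stable and unstable dimensions cannot simply be added, and for $n\ge3$ the flow is not conformal. We avoid both by comparing a measure directly with the Liouville measure on two-sided Bowen balls. Only the volume and the thickness of these balls enter, and not their shape. The measure lives on orbits which alternate between segments typical for the Liouville measure and excursions along a flat geodesic. The excursions take up time and cost little volume. Estimating this cost is the geometric part of the work, and it determines how slowly the derivative can be made to grow.

Several ingredients come from earlier work. Non-invariant measures built by concatenation were used for zero exponents by Gelfert and Rams \cite{GelRam} and in \cite{Gel}. Obtaining full dimension from a small loss of volume goes back to McMullen \cite{McM} and Urba\'nski \cite{Urb}. We rely on the specification theorem of Burns, Climenhaga, Fisher, and Thompson \cite{BCFT}, and our excursions are made in the way they approximate singular orbit segments by regular ones.

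Let us comment on the hypotheses. The condition $v\in\cR$ in Theorem~\ref{t:A} cannot be dropped if $\alpha^+>0$, since on a surface a short unstable arc inside a flat strip is contained in $\cL(0)$. We use convexity of the distance throughout, so manifolds without focal points are not covered. The hypothesis of Theorem~\ref{t:C}~(1) holds for every non-Anosov surface on which the set of negative curvature has finitely many components \cite{Wu}. It would always hold if all flat geodesics on smooth surfaces were closed, which is an open question of Katok (see \cite{RRW}). We leave the following open.

\begin{question}
Under the hypothesis of Theorem~\ref{t:A}, does the set of vectors with polynomially growing derivative have dimension $2n-1$?
\end{question}

Section~\ref{s:level} relates the level sets to the derivative of the flow and estimates volumes of Bowen balls. Section~\ref{s:hyp} supplies the typical orbit segments and Section~\ref{s:exc} the excursions. They are put together in Section~\ref{s:proof}, where the three theorems are proved.

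\section{Level sets and volume growth}\label{s:level}

For an interval $I$ write
\[
 \Phi(v,I)\eqdef\int_Iu(g^sv)\,ds.
\]
The first aim of this section is the following proposition, which is proved at the end of Section~\ref{ss:jacobi}. Together with \cite[Proposition 2.1]{Gel}, it shows that for $n=2$ our level sets are those of \cite{Gel}. Here and below $C$ denotes a positive constant that may change from line to line.

\begin{proposition}\label{p:level}
For all $v\in T^1M$ and $t\ge0$ we have
\begin{equation}\label{e:norm}
 C^{-1}e^{\Phi(v,[0,t])/(n-1)}\le\|dg^t_v\|\le C(1+t)\,e^{\Phi(v,[0,t])},
\end{equation}
and the same holds for $dg^{-t}_v$ and the interval $[-t,0]$. In particular, $v\in\cL^\pm(0)$ if and only if $\log\|dg^t_v\|=o(|t|)$ as $t\to\pm\infty$. The set $\cL^+(0)$ is nonempty if and only if $M$ contains a flat geodesic.
\end{proposition}

\subsection{Geometry}

The facts in this subsection can be found in \cite{Bal95} and \cite[Section 2]{BCFT}. Let $X$ be the universal cover of $M$, let $d$ be its distance, and let $\gamma_v$ be the geodesic with initial vector $v$. The following functions of $t$ are convex: the distance between two geodesics at time $t$, the distance from $\gamma(t)$ to another geodesic, and the norm of a Jacobi field.

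For $v\in T^1X$ the Busemann function $b_v(x)=\lim_{t\to\infty}(d(x,\gamma_v(-t))-t)$ is convex and $C^2$ \cite{HeiImH}. It changes by a constant if $v$ is replaced by a backward asymptotic vector. At the footpoint of $v$ its gradient is $v$, and its Hessian restricted to $v^\perp$ is the second fundamental form $U(v)\ge0$ of the unstable horosphere. The operator $U(v)$ depends continuously on $v$, and along each geodesic
\begin{equation}\label{e:ric}
 U'+U^2+\Rm(\cdot,\dot\gamma)\dot\gamma=0.
\end{equation}
We have $u=\tr U$, and we put $\Lambda\eqdef\max\|U\|$. The unstable Jacobi fields are the orthogonal Jacobi fields which are bounded in negative time. They solve $J'=UJ$ and have nondecreasing norm.

We measure length and volume in a leaf $\Wu(v)$ or $\Ws(v)$ by projecting it to its horosphere, and we denote by $\Wu_r(v)$ and $\Ws_r(v)$ the closed balls of radius $r$ in the leaves. Since $\|U\|\le\Lambda$, for small $r$ their volume is comparable to $r^{n-1}$, uniformly in $v$.

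For $v,w\in T^1M$ and an interval $I$ let
\[
 d_I(v,w)\eqdef\inf\,\sup_{t\in I}d(\gamma_{\tilde v}(t),\gamma_{\tilde w}(t)),
 \quad B_I(v,\delta)\eqdef\{w\colon d_I(v,w)\le\delta\},
\]
where the infimum is over all lifts $\tilde v,\tilde w$ to $T^1X$. Whenever we compare two geodesics we pass to lifts realizing it. The metric $d_{[0,1]}$ is bi-Lipschitz equivalent to the Sasaki distance. If $w\in\Wu_\delta(v)$ then $d_{(-\infty,0]}(v,w)\le\delta$, and if $w\in\Ws_\delta(v)$ then $d_{[0,\infty)}(v,w)\le\delta$.

\subsection{Jacobi tensors}\label{ss:jacobi}

Use a parallel orthonormal frame of $\dot\gamma_v^\perp$. Let $Y$ solve $Y'=UY$ with $Y(0)={\rm Id}$. For $t\ge0$ all singular values of $Y(t)$ are at least $1$, and $\det Y(t)=e^{\Phi(v,[0,t])}$. The matrix solution $A_v$ of the Jacobi equation with $A_v(0)=0$ and $A_v'(0)={\rm Id}$ is
\[
 A_v(t)=Y(t)\int_0^t(Y^\ast Y)^{-1}(s)\,ds,
 \quad\text{and}\quad A_v'=UA_v+(Y^\ast)^{-1}.
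\]
The integrand is at most ${\rm Id}$, and it is at least $e^{-2\Lambda}{\rm Id}$ for $s\in[0,1]$. Therefore
\begin{equation}\label{e:det}
 C^{-1}e^{\Phi(v,[0,t])}\le\det A_v(t)\le t^{n-1}e^{\Phi(v,[0,t])}\quad\text{for }t\ge1.
\end{equation}
By constancy of the Wronskian, $\det A_v(t)=\det A_{-g^tv}(t)$. Thus reversing an orbit segment changes $\Phi$ only a little:
\begin{equation}\label{e:rev}
 |\Phi(v,[0,t])-\Phi(-g^tv,[0,t])|\le C\log(2+t).
\end{equation}
In particular $\cL^-(\alpha)=-\cL^+(\alpha)$.

\begin{proof}[Proof of Proposition~\ref{p:level}]
Every orthogonal Jacobi field has the form $J=YJ(0)+A_v\,(J'(0)-U(v)J(0))$. By the formulas above,
\[
 C^{-1}\|Y(t)\|\le\|dg^t_v\|\le C(1+t)\|Y(t)\|.
\]
Since $(\det Y)^{1/(n-1)}\le\|Y\|\le\det Y$, this gives \eqref{e:norm}. The derivative is symplectic on the orthogonal complement of the flow direction, so
\begin{equation}\label{e:symp}
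 \|(dg^t_v)^{-1}\|=\|dg^t_v\|.
\end{equation}
This gives the statement for negative times.

Along a flat geodesic the unstable Jacobi fields are parallel, so $U=0$ and the geodesic is tangent to $\cL(0)$. Conversely, if $v\in\cL^+(0)$, then any limit $\mu$ of its empirical measures satisfies $\int u\,d\mu=0$. Hence $U$ vanishes on the support of $\mu$, which is invariant. By \eqref{e:ric} the geodesics tangent to this support are flat.
\end{proof}

\subsection{Volume of Bowen balls}

Let $m$ be the Liouville measure. The next lemma plays the role of the volume lemma of \cite{BowRue}.

\begin{lemma}\label{l:vol}
Let $\delta\in(0,1)$ be smaller than the injectivity radius of $M$. There is $C=C(\delta)$ such that for every $v$, every compact interval $I$ of length $T\ge1$, and every $a\in\bR$, the ball $B=B_I(v,\delta)$ satisfies
\begin{itemize}
\item[(i)] $m(B)\ge C^{-1}T^{1-n}\exp(-\max_{w\in B}\Phi(w,I))$,
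\item[(ii)] $m(\{w\in B\colon\Phi(w,I)\ge a\})\le Ce^{-a}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $m$ is invariant, we may take $I=[0,T]$. We work in $X$, where the volume element in polar coordinates $(w,t)$ about a point is $\det A_w(t)\,dt\,dw$.

(i) Let $d(x,\gamma_v(0))\le\delta/8$. Every point of the ball of radius $\delta/8$ about $\gamma_v(T)$ equals $\gamma_w(t)$ for some $w\in T^1_xX$ and $|t-T|\le\delta/4$. By convexity such a vector $w$ projects into $B$. The ball has volume at least $C^{-1}$, so by \eqref{e:det} these vectors have spherical measure at least $C^{-1}T^{1-n}\exp(-\max_B\Phi(\cdot,I))$. Now integrate over $x$.

(ii) Let $d(x,\gamma_v(0))\le\delta$, and consider the vectors $w\in T^1_xX$ with $\Phi(w,I)\ge a$ and $d(\gamma_w(T),\gamma_v(T))\le\delta$. For $t\in[T,T+1]$ the points $\gamma_w(t)$ lie within distance $2$ of $\gamma_v(T)$, and $\det A_w(t)\ge C^{-1}e^a$. So these vectors have spherical measure at most $Ce^{-a}$. Again integrate over $x$.
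\end{proof}

\section{Some hyperbolic preliminaries}\label{s:hyp}

Following \cite{BCFT}, let $\lambda(v)$ be the smallest among the eigenvalues of $U(v)$ and $U(-v)$. This function is continuous and vanishes on $\cH$. Let $\tilde m$ be the normalized restriction of $m$ to $\cR$. We use four known facts.

\smallskip
\noindent(F1) The measure $\tilde m$ is ergodic \cite{Pes,BalBri,Bur}.

\smallskip
\noindent(F2) For every nonempty open set $O$ there is $D_0$ such that $\Ws_{D_0}(v)$ and $\Wu_{D_0}(v)$ meet $O$ for all $v\in T^1M$. This follows from minimality of the two foliations (\cite[Theorem 3.7]{Bal82}, \cite[Section 2]{BCFT}).

\smallskip
\noindent(F3) For $v\in\cR$ and $\rho>0$ there is $\delta>0$ such that for every $w\in B_{[0,1]}(v,\delta)$ some $w'\in\Wu_\rho(v)$ satisfies $d_{[0,\infty)}(w,w')\le\rho/2$. This is the local product structure of the unstable and center stable foliations, which are continuous and are transverse at $v$.

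\smallskip
\noindent(F4) For $\eta',\delta>0$ there is $\tau>0$ with the following property. Given finitely many intervals $I_j=[a_j,b_j]$ with $a_{j+1}\ge b_j+\tau$ and vectors $v_j$ with $\lambda(g^{a_j}v_j)\ge\eta'$ and $\lambda(g^{b_j}v_j)\ge\eta'$, there is $w$ with $d_{I_j}(v_j,w)\le\delta$ for all $j$. This is \cite[Theorem 4.1]{BCFT}, where the transition times may be prescribed. By compactness it also holds for two-sided infinite families.

\smallskip
Note that $\lambda>0$ holds $\tilde m$-almost everywhere. Indeed, if $U(v)$ has a kernel, then some nonzero unstable Jacobi field has $J'(0)=0$, and by convexity it is parallel on $(-\infty,0]$. If $v$ is also backward recurrent, a limit gives a parallel Jacobi field along all of $\gamma_v$, so $v\in\cH$. The same applies to $-v$. In particular $\alpha_1>0$. We fix $\eta>0$ with $\tilde m(\{\lambda>2\eta\})>3/4$ and consider the compact subsets
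\[
 Q\eqdef\{\lambda\ge\eta\}\subset Q'\eqdef\{\lambda\ge\eta/2\}\subset\cR.
\]

\subsection{Windows}

Let $Z\subset\cR$ be compact. There is $L=L(Z)\ge1$ such that every orthogonal Jacobi field along a geodesic $\gamma_v$ with $v\in Z$ satisfies
\begin{equation}\label{e:window}
 \max\{\|J(-L)\|,\|J(L)\|\}\ge4\big(\|J(0)\|^2+\|J'(0)\|^2\big)^{1/2}.
\end{equation}
Indeed, for $J\ne0$ the convex function $\|J\|$ is unbounded, as otherwise $J$ would be parallel. So the left side increases to infinity with $L$, and uniformly so on the compact set of unit initial conditions.

From now on $L\eqdef L(Q')$. A \emph{window} of $v$ is an interval $[s-L,s+L]$ with $g^sv\in Q'$. By \eqref{e:window}, across a window the norm of every unstable Jacobi field is multiplied by at least $4$. The next lemma is a nonlinear version of this.

\begin{lemma}\label{l:contract}
There is $\rho_0\in(0,1/4)$ with the following property. Let $d_I(v,w)\le\rho\le\rho_0$, and let $[a,b]\subset I$ with $b-a\ge1$. If $I$ contains $N$ disjoint windows of $v$ to the left of $a$ and $N$ disjoint windows of $v$ to the right of $b$, then
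\[
 d_{[a,b]}(g^sv,w)\le3\cdot2^{-N}\rho\quad\text{for some }|s|\le2\rho.
\]
\end{lemma}

\begin{proof}
Put $f(t)=d(\gamma_w(t),\gamma_v(\bR))$. We claim that, for $\rho_0$ small,
\begin{equation}\label{e:double}
 \max\{f(-L),f(L)\}\ge2f(0)\quad\text{if }v\in Q'\text{ and }d_{[-L,L]}(v,w)\le\rho_0.
\end{equation}
Otherwise there are pairs $v_k,w_k$ violating the inequality and converging to the same $v\in Q'$. Slide $v_k$ along its orbit by a time tending to $0$, so that $\gamma_{v_k}(0)$ is the point of $\gamma_{v_k}$ nearest to $\gamma_{w_k}(0)$. This does not change $f_k$. Let $\varepsilon_k>0$ be the Sasaki distance from $v_k$ to $w_k$. Along a subsequence, $\varepsilon_k^{-1}\exp_{v_k}^{-1}(w_k)$ converges to a unit vector in $T_vT^1X$. Its Jacobi field $J$ is orthogonal, and $f_k(t)/\varepsilon_k\to\|J(t)\|$ for every $t$. Thus $\|J(\pm L)\|\le2$, contradicting \eqref{e:window}.

Now let $t\in[a,b]$. The convex function $f$ is nondecreasing to the right of $t$ or nonincreasing to the left of $t$. By \eqref{e:double} it at least doubles across each window on that side, moving away from $t$. Hence $f(t)\le2^{-N}\rho$. Let $\gamma_v(a+s)$ and $\gamma_v(b+s')$ be the points of $\gamma_v$ nearest to $\gamma_w(a)$ and $\gamma_w(b)$. Then $|s|,|s'|\le2\rho$, so $a+s<b+s'$, and the triangle inequality gives $|s-s'|\le2\cdot2^{-N}\rho$. This proves the bound at $t=a$ and $t=b$, and convexity gives it in between.
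\end{proof}

We decrease $\rho_0$ so that it is smaller than the injectivity radius and so that $B_{[0,1]}(v,\rho_0)\subset Q'$ for all $v\in Q$.

\subsection{Typical orbit segments}

\begin{lemma}\label{l:typical}
Let $0<\rho\le\rho_0/4$. For every large $R$ there is a finite set $W_R\subset Q\cap g^{-R}Q$ such that, with error terms depending only on $R$ and $\rho$,
\begin{itemize}
\item[(i)] $d_{[0,R]}(v,v')>4\rho$ for distinct $v,v'\in W_R$;
\item[(ii)] $\log\card W_R\ge\alpha_1R-o(R)$;
\item[(iii)] if $v\in W_R$ and $d_{[0,R]}(v,w)\le2\rho$, then $\Phi(w,[0,R])=\alpha_1R+o(R)$ and $[0,R]$ contains at least $R/(10L)$ disjoint windows of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1) and the theorems of Birkhoff and Egorov, there is a set $\Gamma$ with $\tilde m(\Gamma)>3/4$ on which the forward time averages of $u$ and of the indicator of $Q$ converge uniformly to $\alpha_1$ and $\tilde m(Q)$. The set $\Gamma_R=\Gamma\cap Q\cap g^{-R}Q$ has $\tilde m(\Gamma_R)>1/4$. Let $W_R$ be a maximal subset of $\Gamma_R$ satisfying (i). The balls $B_{[0,R]}(v,4\rho)$, $v\in W_R$, cover $\Gamma_R$. By Lemma~\ref{l:vol}~(ii) each of them meets $\Gamma_R$ in measure at most $e^{-\alpha_1R+o(R)}$. This proves (ii).

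Suppose that an orbit spends at least half of an interval $I$ in $Q'$, where $|I|\ge20L$. Take a maximal family of disjoint windows in $I$, say with $N$ members. Every time of $I$ spent in $Q'$ is within $L$ of an endpoint of $I$ or within $2L$ of the center of a member. So $|I|/2\le2L+4LN$, and hence $N\ge|I|/(10L)$.

Let $v,w$ be as in (iii). If $t\in[0,R-1]$ and $g^tv\in Q$, then $g^tw\in Q'$. So for large $R$ the preceding count applies to $w$ and $[0,R]$. Given $\varepsilon\in(0,1/4)$, for large $R$ it also applies to $v$ and each of the intervals $[0,\varepsilon R]$ and $[R-\varepsilon R,R]$. By Lemma~\ref{l:contract} there is $|s|\le1$ with
\[
 d_{[\varepsilon R,R-\varepsilon R]}(g^sv,w)\le2\cdot2^{-\varepsilon R/(10L)}.
\]
As $u$ is uniformly continuous, $|\Phi(w,[0,R])-\Phi(v,[0,R])|\le C\varepsilon R+o(R)$. Since $\varepsilon$ is arbitrary and $v\in\Gamma$, this proves (iii).
\end{proof}

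\section{Excursions along a flat geodesic}\label{s:exc}

In this section $z\in T^1M$ is a fixed vector tangent to a flat geodesic.

\subsection{Excursions and their cost}

The following construction is taken from \cite[Section 8]{BCFT}.

\begin{lemma}\label{l:exc}
There are $D,T_0\ge1$ such that for every $T\ge T_0$ there is $e_T\in Q\cap g^{-T}Q$ with $d_{[0,T]}(z,e_T)\le D-1$.
\end{lemma}

\begin{proof}
Apply (F2) to $O=\{\lambda>2\eta\}$. Choose $z_1\in\Ws_{D_0}(z)\cap O$ and $z_2\in\Wu_{D_0}(g^Tz_1)\cap O$, and put $e_T=g^{-T}z_2$. Then $d_{[0,T]}(z,e_T)\le2D_0$, and we take $D=2D_0+1$.

It remains to check that $e_T\in Q$. Fix $\delta>0$ with $\Wu_\delta(z_1)\subset Q$. An unstable Jacobi field starting in $Q$ has $\|J\|'(0)\ge\eta\|J(0)\|$, so $\|J(T)\|\ge(1+\eta T)\|J(0)\|$ by convexity. Join $g^Tz_1$ to $z_2$ in the unstable leaf by a path of length at most $D_0$. If its image under $g^{-T}$ were longer than $\delta$, then considering the initial piece of length $\delta$ would give $(1+\eta T)\delta\le D_0$. Hence $e_T\in\Wu_\delta(z_1)$ for large $T$.
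\end{proof}

We define the \emph{cost} of excursions of length at most $T$ by
\[
 c(T)\eqdef\log(2+T)+\sup\big\{\Phi(w,[0,T'])\colon0\le T'\le T,\ d_{[0,T']}(z,w)\le D\big\}.
\]
This is a nondecreasing function. The rest of the section proves the following estimates.

\begin{proposition}\label{p:cost}
As $T\to\infty$ we have
\begin{itemize}
\item[(1)] $c(T)=o(T)$;
\item[(2)] $c(T)=O(T^\varepsilon)$ for every $\varepsilon>0$, if $n=2$;
\item[(3)] $c(T)=O(\log T)$, if $n=2$ and the orbit of $z$ is closed.
\end{itemize}
\end{proposition}

\subsection{Parallels of a flat geodesic}

An excursion need not come close to the flat geodesic, as it may run along a parallel one. The next lemma shows that this does no harm.

\begin{lemma}\label{l:parallel}
Let $v,w\in T^1X$. If $\gamma_v$ is flat and $d(\gamma_v(t),\gamma_w(t))$ is bounded on $\bR$, then $U(w)=0$.
\end{lemma}

\begin{proof}
Let $p,q$ be the footpoints of $v,w$. We may assume $p\ne q$, since otherwise $v=w$. The function $b=b_v+b_{-v}$ is convex and $C^2$, and it differs from $b_w+b_{-w}$ by a constant. So $p$ and $q$ are critical points of $b$. Since $b(p)=0$, we get $b\ge0$ on $X$ and $b=0$ on the segment $[p,q]$. Moreover $\Hess_pb=0$, because $U(v)=U(-v)=0$.

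Let $x$ be an interior point of $[p,q]$ and let $a=d(q,p)/d(q,x)>1$. The smooth map $\Theta(y)=\exp_q(a\exp_q^{-1}y)$ sends $x$ to $p$. By convexity of $b$ on the segment from $q$ to $\Theta(y)$,
\[
 0\le b(y)\le a^{-1}b(\Theta(y))=o\big(d(\Theta(y),p)^2\big)=o\big(d(y,x)^2\big)\quad\text{as }y\to x.
\]
Hence $\Hess_xb=0$. Letting $x\to q$ gives $U(w)+U(-w)=0$, and both terms are positive semidefinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cost} (1)]
Suppose that (1) fails. As $u$ is bounded, there are then $\varepsilon>0$, $T_k\to\infty$, and $w_k\in B_{[0,T_k]}(z,D)$ with $\Phi(w_k,[0,T_k])\ge\varepsilon T_k$. Choose $s_k$ with $\min\{s_k,T_k-s_k\}\to\infty$ and $u(g^{s_k}w_k)\ge\varepsilon/2$. Along a subsequence, suitable lifts of $g^{s_k}z$ and $g^{s_k}w_k$ converge to vectors $v$ and $w$. The geodesic $\gamma_v$ is flat, $d(\gamma_v(t),\gamma_w(t))\le D$ for all $t$, and $u(w)\ge\varepsilon/2$. This contradicts Lemma~\ref{l:parallel}.
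\end{proof}

\subsection{Surfaces}

Let $n=2$ and let $h\ge0$ be minus the Gaussian curvature of $X$. For a unit speed geodesic $\sigma$ we write $\Phi(\sigma,I)$ for $\Phi(\dot\sigma(0),I)$. Along $\sigma$, equation \eqref{e:ric} reads $u'+u^2=h\circ\sigma$. The first lemma bounds $\Phi$ in terms of an auxiliary convex function, and the second produces such functions.

\begin{lemma}\label{l:compare}
Let $I$ be a compact interval of length at most $T$, let $t_1$ have distance at least $1$ from $I$, and let $N,a\ge1$. Suppose that $\zeta$ is a positive convex $C^2$ function on $I$ with
\[
 h(\sigma(t))\le N\frac{\zeta''(t)}{\zeta(t)}+\frac a{(t-t_1)^2}.
\]
Then $\Phi(\sigma,I)\le2N\log(\max\zeta/\min\zeta)+Ca\log(2+T)$.
\end{lemma}

\begin{proof}
Cut $I$ at a minimum point of $\zeta$. The hypothesis keeps its form under time reversal, so by \eqref{e:rev} it suffices to treat an interval $[t_0,t_2]$ on which $\zeta'\ge0$. Put
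\[
 q(t)=N\frac{\zeta'(t)}{\zeta(t)}+\frac{2a}{|t-t_1|}+\frac\Lambda{1+\Lambda(t-t_0)}.
\]
The three summands are nonnegative. The operation $y\mapsto y'+y^2$ turns them into functions bounded below by $N\zeta''/\zeta$, by $a(t-t_1)^{-2}$, and by $0$, respectively. Hence $q'+q^2\ge h\circ\sigma=u'+u^2$. Since $q\ge\Lambda\ge u$ at $t_0$, we get $u\le q$ on $[t_0,t_2]$. Integration gives the claim.
\end{proof}

\begin{lemma}\label{l:fermi}
For every integer $j\ge2$ there is $C_j$ with the following property. Let $\sigma,\sigma_1$ be unit speed geodesics in $X$ and let $x(t)=d(\sigma(t),\sigma_1(\bR))$. If $0<\ell\le x(t)\le D$ and $|x'(t)|\le1/2$, then
\[
 h(\sigma(t))\le C_j\Big(\frac{x''(t)}\ell+\ell^j\Big).
\]
\end{lemma}

\begin{proof}
In Fermi coordinates about $\sigma_1$ the metric is $dx^2+f^2dy^2$, where $f_{xx}=hf$, $f(0,y)=1$, and $f_x(0,y)=0$. Thus $1\le f\le C$ for $0\le x\le D$. At the point $\sigma(t)=(x,y)$ we have
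\[
 x''=\frac{f_x}f\big(1-(x')^2\big)\ge C^{-1}\int_0^xh(s,y)\,ds\ge C^{-1}\int_{x-\ell}^xh(s,y)\,ds.
\]
The curves $s\mapsto(s,y)$ are unit speed geodesics and $M$ is compact, so $\partial_s^jh$ is uniformly bounded. Hence on $[x-\ell,x]$ the function $h(\cdot,y)$ differs by $O(\ell^j)$ from its Taylor polynomial $P$ of degree $j-1$ at $x$. By equivalence of norms on polynomials of that degree,
\[
 h(x,y)=P(x)\le\frac C\ell\int_{x-\ell}^x|P(s)|\,ds\le\frac C\ell\int_{x-\ell}^xh(s,y)\,ds+C\ell^j,
\]
with constants depending on $j$. The two estimates give the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cost} (2) and (3)]
Let $T\ge1$ and $T'\le T$, and let $\sigma$ be a geodesic in $X$ for which $x(t)=d(\sigma(t),\gamma_z(\bR))$ is at most $D$ on $[0,T']$. We have to bound $\Phi(\sigma,[0,T'])$. Cutting at a minimum point of $x$ and using \eqref{e:rev}, we may assume that $x$ is nondecreasing. Then $x$ is smooth on $[0,T']$, being a signed distance, and by convexity
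\begin{equation}\label{e:slope}
 0\le x'(t)\le D/(T'-t).
\end{equation}
Intervals of bounded length contribute a bounded amount to $\Phi$. So it suffices to consider $I_0=[0,T'-2D]$, where $x'\le1/2$.

The function $h$ is nonnegative and vanishes on $\gamma_z$, so its gradient vanishes there and $h\circ\sigma\le Cx^2$. Combining this with Lemma~\ref{l:fermi}, we obtain on $I_0$
\begin{equation}\label{e:two}
 h\circ\sigma\le
 \begin{cases}
 CT^{-2}&\text{where }x\le1/T,\\[1mm]
 C_j\big(x''/\min\{x,T^{-2/j}\}+T^{-2}\big)&\text{where }x\ge1/T.
 \end{cases}
\end{equation}
Note also that $T^{-2}\le4(t+1)^{-2}$ on $I_0$.

\step{The general case.}
Where $x\ge1/T$ we have $\min\{x,T^{-2/j}\}\ge T^{-2/j}(x+1/T)/(2D)$. So Lemma~\ref{l:compare} applies on $I_0$ with $\zeta=x+1/T$, $t_1=-1$, $N=O(T^{2/j})$, and $a=O(1)$. It gives $c(T)=O(T^{2/j}\log T)$. As $j$ is arbitrary, (2) follows.

\step{The closed case.}
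Choose $t_\ast\in I_0$ such that $x'\le T^{-2}$ on $I_0$ to the left of $t_\ast$ and $x'\ge T^{-2}$ on $I_0$ to its right. On $[0,t_\ast]$ the function $\zeta=x-x(0)+1/T$ takes values in $[1/T,2/T]$. By \eqref{e:two} with $j=2$,
\[
 h\circ\sigma\le CTx''+CT^{-2}\le2C\zeta''/\zeta+CT^{-2}.
\]
Lemma~\ref{l:compare} gives $\Phi(\sigma,[0,t_\ast])=O(\log T)$.

On the remaining part we compare $\sigma$ with one of its own translates. Take Fermi coordinates $(x,y)$ about $\gamma_z$. On $I_0$ we have $|y'|=(1-(x')^2)^{1/2}/f\ge C^{-1}$, and we orient $y$ so that $y'>0$. Since the orbit of $z$ is closed, there is a deck transformation $\varphi(x,y)=(x,y+p)$ with a fixed $p\ge1$. Let
\[
 \zeta(t)=d(\varphi\sigma(t),\sigma(\bR))=d(\sigma(t),\varphi^{-1}\sigma(\bR)),
\]
and let $I_1=[t_\ast+C_\ast,T'-C_\ast]$, where $C_\ast$ is a large constant independent of $\sigma$ and $T$. We may assume that $I_1$ is nonempty.

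For $t\in I_1$ there is $t'\in[t,t+Cp]$ with $y(t')=y(t)+p$. By \eqref{e:slope},
\[
 \zeta(t)\le x(t')-x(t)\le C/(T'-t)\le1/2.
\]
Next let $\sigma(t'')$ be the point of $\sigma$ nearest to $\varphi\sigma(t)$. Since $p\le d(\sigma(t),\varphi\sigma(t))\le p+2D$, we have $1/2\le|t''-t|\le p+2D+1/2$. In particular $t''\in I_0$ and $t''>t_\ast$. The coordinate $x$ is $1$-Lipschitz and $\varphi$-invariant, so
\[
 \zeta(t)\ge|x(t'')-x(t)|\ge T^{-2}/2.
\]
As $\zeta$ is convex, $|\zeta'|\le1/2$ after removing an interval of length $1$ from each end of $I_1$. On what remains, Lemma~\ref{l:fermi} with $\sigma_1=\varphi^{-1}\sigma$, $j=2$, and $\ell=\zeta(t)$ gives
\[
 h(\sigma(t))\le C\zeta''(t)/\zeta(t)+C(T'-t)^{-2}.
\]
Here $\max\zeta/\min\zeta\le T^2$. So Lemma~\ref{l:compare} with $t_1=T'$ gives $\Phi(\sigma,I_1)=O(\log T)$, which proves (3).
\end{proof}

\section{Proof of Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:C}}\label{s:proof}

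Until the proof of Theorem~\ref{t:C}~(2) we fix $z$ and the cost $c$ as in Section~\ref{s:exc}. A \emph{schedule} consists of three increasing sequences $(S_k)$, $(t_k^+)$, $(t_k^-)$, starting at $S_0=t_0^\pm=0$, such that $S_{k+1}\le3S_k$ for $k\ge1$ and
\[
 R_k\eqdef S_k-S_{k-1}\to\infty,\qquad t_k^\pm-t_{k-1}^\pm\ge R_k.
\]
We will construct orbits which, up to time $t_k^+$, behave typically for a total time of about $S_k$ and spend the rest on excursions, and likewise in the past. Put $I_k^+=[0,t_k^+]$, $I_k^-=[-t_k^-,0]$, and
\[
 E_k\eqdef\sum_{j=1}^k\big(c(t_j^+)+c(t_j^-)\big),\qquad
 \theta\eqdef\limsup_{k\to\infty}\frac{E_k}{S_k}.
\]
All our lower bounds follow from the next proposition.

\begin{proposition}\label{p:main}
There is $C_0>0$ with the following property. Given a schedule with $\theta<\infty$, let $G^\pm$ be the set of vectors $w$ with
\[
 \alpha_1\le\liminf_{k\to\infty}\frac{\Phi(w,I_k^\pm)}{S_k}
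 \le\limsup_{k\to\infty}\frac{\Phi(w,I_k^\pm)}{S_k}\le\alpha_1+\theta.
\]
Then for every nonempty open set $O$, every $v\in\cR$, and every $\varepsilon>0$
\begin{align*}
 \dimH(G^-\cap G^+\cap O)&\ge2n-1-C_0\theta,\\
 \dimH(G^+\cap\Wu_\varepsilon(v))&\ge n-1-C_0\theta.
\end{align*}
\end{proposition}

We postpone its proof and first derive the theorems. Call an increasing homeomorphism $\psi$ of $[0,\infty)$ \emph{admissible} if it is $\alpha_1$-Lipschitz and $c(t)=o(\psi(t))$ as $t\to\infty$.

\begin{corollary}\label{c:gauge}
Let $\psi^\pm$ be admissible, and put
\begin{align*}
 H^+&=\{w\colon\Phi(w,[0,t])/\psi^+(t)\to1\text{ as }t\to\infty\},\\
 H^-&=\{w\colon\Phi(w,[-t,0])/\psi^-(t)\to1\text{ as }t\to\infty\}.
\end{align*}
Then $\dimH(H^-\cap H^+\cap O)=2n-1$ and $\dimH(H^+\cap\Wu_\varepsilon(v))=n-1$ for $O,v,\varepsilon$ as above.
\end{corollary}

\begin{proof}
Let $t^\pm(S)=(\psi^\pm)^{-1}(\alpha_1S)$ and
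\[
 \xi(S)=\sup_{S'\ge S}\frac{c(t^+(S'))+c(t^-(S'))}{S'}.
\]
Then $\xi(S)\to0$, and $\xi(S)\ge1/S$ because $c\ge\log2$. Choose $S_1\ge1$ with $\xi(S_1)\le1$, and put
\[
 S_{k+1}=S_k\big(1+\xi(S_k)^{1/2}\big),\qquad t_k^\pm=t^\pm(S_k).
\]
We have $R_{k+1}\ge S_k^{1/2}\to\infty$ and $S_{k+1}\le2S_k$, and the Lipschitz condition gives $t_k^\pm-t_{k-1}^\pm\ge R_k$. So this is a schedule. Moreover,
\[
 c(t_{k+1}^+)+c(t_{k+1}^-)\le\xi(S_k)S_{k+1}\le2\xi(S_k)^{1/2}R_{k+1},
\]
and hence $\theta=0$. For $w\in G^\pm$ we get $\Phi(w,I_k^\pm)/\psi^\pm(t_k^\pm)\to1$. Since $u\ge0$ and $S_{k+1}/S_k\to1$, it follows that $G^\pm\subset H^\pm$. Now apply Proposition~\ref{p:main}. The upper bounds are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The two forms of the hypothesis are equivalent by Proposition~\ref{p:level}. By Corollary~\ref{c:gauge} it suffices to find, for each $\alpha\in[0,\alpha_1]$, an admissible $\psi$ with $\psi(t)/t\to\alpha$. The statement on stable manifolds then follows by applying $v\mapsto-v$, see \eqref{e:rev}.

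For $\alpha>0$ the function $\psi(t)=\alpha t$ is admissible by Proposition~\ref{p:cost}~(1). For $\alpha=0$ let $\xi(t)=\sup_{s\ge t}c(s)/s$, which is positive and decreases to $0$, and put
\[
 \psi(t)=\int_0^t\min\{\alpha_1,\xi(s)^{1/2}\}\,ds.
\]
Then $\psi(t)=o(t)$, and for large $t$ we have $c(t)\le t\,\xi(t)\le\xi(t)^{1/2}\psi(t)$. In particular $\psi$ is unbounded, and it is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The function $\psi(t)=\min\{\alpha_1t,at^\beta\}$ is admissible by Proposition~\ref{p:cost}~(2). For $n=2$, by \eqref{e:norm}, $\log\|dg^t_w\|$ differs from the corresponding value of $\Phi$ by $O(\log|t|)$. Apply Corollary~\ref{c:gauge} with $\psi^\pm=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
(1) Take $z$ tangent to a closed flat geodesic. By Proposition~\ref{p:cost}~(3), $c(t)\le C_1\log(2+t)$ for some $C_1$. Given $b>0$, consider the schedule
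\[
 S_k=2^k,\qquad t_k^\pm=S_k+e^{S_k/b}-1\qquad(k\ge1).
\]
It has $\theta\le4C_1/b$. If $k\ge2$ and $t_{k-1}^\pm\le|t|\le t_k^\pm$, then $S_k=2S_{k-1}\le2b\log|t|$. So for $w\in G^-\cap G^+$ we have
\[
 \Phi(w,I_k^\pm)\le(2\alpha_1b+8C_1+o(1))\log|t|.
\]
By \eqref{e:norm}, $G^-\cap G^+\subset\cP(p)$ for $p=2\alpha_1b+8C_1+2$. Proposition~\ref{p:main} gives $\dimH\cP(p)\ge3-4C_0C_1/b$, and $b\ge p/(4\alpha_1)$ when $p$ is large.

(2) It suffices to bound, for each $a\ge1$, the upper box dimension of
\[
 Z_a=\{v\colon\|dg^t_v\|\le at^p\text{ for all }t\ge1\}.
\]
Let $T$ be a large integer, $r=T^{-(3p+2)}$, and $\ell=T/(\log T)^2$. Constants may depend on $a$ and $p$. Let $v\in Z_a$ and let $w$ be within Sasaki distance $r$ of $v$.

First, the two orbits stay close up to time $T$. Let $\xi_k$ represent $g^kw$ in the exponential chart at $g^kv$. As long as these vectors are small, $\xi_{k+1}=dg^1\xi_k+O(\|\xi_k\|^2)$. By \eqref{e:symp}, $\|dg^{k-j}_{g^jv}\|\le a^2T^{2p}$ for $0\le j\le k\le T$. Therefore
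\[
 \|\xi_k\|\le aT^pr+CT^{2p}\sum_{j<k}\|\xi_j\|^2.
\]
Since $T^{3p+1}r\to0$, induction gives $\|\xi_k\|\le2aT^pr$ for all $k\le T$, and this bound tends to $0$.

Choose open neighborhoods $V\subset\overline V\subset V'$ of $\cH$, with $V'$ so small that every orbit segment in $V'$ lifts to a geodesic segment within distance $1$ of a single lift of one of the finitely many closed flat geodesics. Let $N_\ell$ be the set of vectors whose orbit stays in $V'$ during $[-\ell,\ell]$. For such a vector the distance $x$ to that lift is convex with values in $[0,1]$, so $|x'(0)|\le1/\ell$. This confines the vector to a set of directions of measure $O(1/\ell)$. Only finitely many lifts pass within distance $1$ of a compact fundamental domain, so $m(N_\ell)\le C/\ell$.

Apply \eqref{e:window} to $Z=T^1M\setminus V$. An interval of radius $L(Z)$ centered at a time when $g^tv\in Z$ contributes at least $\log4$ to $\Phi$. As $\Phi(v,[0,T])=O(\log T)$, the times $t\in[0,T]$ with $g^tv\notin V$ are covered by $O(\log T)$ intervals of bounded length. It follows that $g^tw\in N_\ell$ for a set of times $t\in[0,T]$ of measure at least $T-O(\ell\log T)\ge T/2$. By Fubini's theorem and invariance of $m$, the $r$-neighborhood of $Z_a$ has measure at most
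\[
 2m(N_\ell)\le C(\log T)^2/T=r^{1/(3p+2)-o(1)}.
\]
Hence the upper box dimension of $Z_a$ is at most $3-1/(3p+2)$.
\end{proof}

It remains to carry out the construction.

\begin{proof}[Proof of Proposition~\ref{p:main}]
Put $\kappa=\log2/(20L)$ and $C_0=3n/\kappa$.

\step{Choice of the constants.}
For the first assertion choose $v\in O\cap\cR$ and $\rho\le\rho_0/4$ with $B_{[0,1]}(v,2\rho)\subset O$. For the second, $v$ is given and we take $\rho\le\min\{\rho_0/4,\varepsilon\}$. Let $\delta\le\rho/2$ be as in (F3). Since $\lambda>0$ almost everywhere in $\cR$, there are $v_0\in B_{[0,1]}(v,\delta/2)$ and $\eta'\in(0,\eta]$ with $\lambda(v_0),\lambda(g^1v_0)\ge\eta'$. Let $\tau-1$ be the transition time given by (F4) for $\eta'$ and $\delta/2$.

Omitting finitely many indices $k\ge1$ from the schedule changes neither $\theta$ nor $G^\pm$. We may thus assume, for all $k\ge1$, that $R_k'\eqdef R_k-2\tau-T_0$ is at least $R_k/2$ and is large enough for Lemma~\ref{l:typical}.

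\step{Itineraries.}
Divide $[t_{k-1}^+,t_k^+]$ into four consecutive intervals: a gap of length $\tau$, a \emph{typical slot} of length $R_k'$, another gap of length $\tau$, and an \emph{excursion slot}. The last one has length $t_k^+-t_{k-1}^+-R_k+T_0\in[T_0,t_k^+]$. Do the same with $[t_{k-1}^-,t_k^-]$ and reflect the resulting slots to the negative axis. These are the slots of \emph{stage $k$}. Let
\[
 \Omega^+=\Omega^-=\prod_{k\ge1}W_{R_k'},\qquad\Omega=\Omega^-\times\Omega^+,
\]
and equip these spaces with the product of the uniform probability measures. A \emph{cylinder of depth $k$} is given by fixing all coordinates of index at most $k$.

We say that $w$ \emph{$s$-follows $\omega\in\Omega$ up to stage $k$} if the following holds for each slot $[a,a+T]$ of stage $j\le k$. If it is the positive or negative typical slot, then $d_{[0,T]}(g^aw,\omega_j^\pm)\le s$, with the corresponding sign. If it is an excursion slot, then $d_{[0,T]}(g^aw,e_T)\le s$. For $\omega\in\Omega^+$ we use the same words, referring to the positive slots only. By Lemma~\ref{l:typical}~(i), all sequences that a given vector $2\rho$-follows up to stage $k$ lie in one cylinder of depth $k$.

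Suppose that $w$ $2\rho$-follows some sequence up to stage $k$. In a typical slot Lemma~\ref{l:typical}~(iii) applies. In an excursion slot $[a,a+T]$ we have $d_{[0,T]}(z,g^aw)\le D$, so the slot contributes at most $c(T)$ to $\Phi$. The gaps contribute $O(k)$, which is $o(S_k)$ because $R_k\to\infty$. Therefore
\begin{equation}\label{e:growth}
 \alpha_1S_k-o(S_k)\le\Phi(w,I_k^\pm)\le\alpha_1S_k+o(S_k)+\sum_{j\le k}c(t_j^\pm),
\end{equation}
with error terms independent of $w$. Moreover,
\begin{equation}\label{e:many}
 I_k^\pm\setminus[0,1]\text{ contains at least }S_k/(20L)\text{ disjoint windows of }w.
\end{equation}
For a sequence in $\Omega^+$ both statements hold with the sign $+$.

\step{The measure.}
Let $F$ be the set of $w\in B_{[0,1]}(v,\rho)$ which $\rho$-follow some $\omega\in\Omega$ at all stages. This sequence is unique, and we denote it by $\Pi(w)$. The graph of $\Pi$ is compact, so $F$ is compact and $\Pi$ is continuous. By (F4), applied to all slots together with the segment of $v_0$ over $[0,1]$, every $\omega$ is $(\delta/2)$-followed by a vector in $B_{[0,1]}(v,\delta)$. So $\Pi$ is onto. Hence there is a Borel probability measure $\nu_0$ on $F$ which $\Pi$ sends to the product measure. Put
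\[
 \nu=\frac1\rho\int_0^\rho(g^s)_\ast\nu_0\,ds.
\]
Every vector in $g^{[0,\rho]}F$ lies in $O$ and $2\rho$-follows a sequence at all stages. By \eqref{e:growth}, $\nu$ is carried by $G^-\cap G^+\cap O$.

\step{Comparison with the Liouville measure.}
Let $I_k=I_k^-\cup I_k^+$ and $B_k(w)=B_{I_k}(w,\rho)$. If $w\in F$, every vector in $B_k(w)$ $2\rho$-follows $\Pi(w)$ up to stage $k$. This has two consequences. First, $B_k(w)$ and $B_k(w')$ are disjoint whenever $\Pi(w)$ and $\Pi(w')$ lie in different cylinders of depth $k$. Second, \eqref{e:growth} applies on all of $B_k(w)$. Since $c(t)\ge\log(2+t)$, we have $|I_k|\le e^{E_k}$, so Lemma~\ref{l:vol}~(i) gives
\[
 m(B_k(w))\ge\exp\big(-2\alpha_1S_k-nE_k-o(S_k)\big).
\]
By Lemma~\ref{l:typical}~(ii), each cylinder of depth $k$ has measure $p_k\le\exp(-2\alpha_1S_k+o(S_k))$. Thus
\begin{equation}\label{e:compare}
 p_k\le e^{nE_k+o(S_k)}\,m(B_k(w))\quad\text{for all }w\in F.
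\end{equation}

\step{Dimension in $T^1M$.}
Given a small $r>0$, let $k$ be the least index with $e^{-\kappa S_k}\le r$. Then $S_k\le3S_{k-1}\le3|\log r|/\kappa$, and hence
\begin{equation}\label{e:loss}
 e^{nE_k+o(S_k)}\le r^{-C_0\theta-o(1)}\quad\text{as }r\to0.
\end{equation}
Let $w\in F$. By \eqref{e:many} and Lemma~\ref{l:contract} with $[a,b]=[0,1]$, every vector in $B_k(w)$ is within $d_{[0,1]}$-distance $r$ of $g^{[-2\rho,2\rho]}w$.

Fix $x\in T^1M$, write $B(x,r)=B_{[0,1]}(x,r)$, and let $F_x$ be the set of $w\in F$ for which $g^{[0,\rho]}w$ meets $B(x,r)$. Geodesic segments of length $\rho$ are minimizing, so such an orbit segment spends time at most $2r$ in $B(x,r)$. Hence
\[
 \nu(B(x,r))\le(2r/\rho)\,\nu_0(F_x).
\]
For each cylinder of depth $k$ that meets $\Pi(F_x)$ choose one $w_i\in F_x$ mapped into it. The balls $B_k(w_i)$ are disjoint. They all lie in the $Cr$-neighborhood of the orbit segment $g^{[-3\rho,3\rho]}x$, which has Liouville measure at most $Cr^{2n-2}$. By \eqref{e:compare} and \eqref{e:loss},
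\[
 \nu_0(F_x)\le\sum_ip_k\le r^{-C_0\theta-o(1)}\sum_im(B_k(w_i))\le r^{2n-2-C_0\theta-o(1)}.
\]
Thus $\nu(B(x,r))\le r^{2n-1-C_0\theta-o(1)}$, uniformly in $x$. The mass distribution principle gives the first assertion.

\step{Dimension in the unstable manifold.}
Let $F^{\rm u}$ be the set of $w\in\Wu_\rho(v)$ which $\rho$-follow some $\omega\in\Omega^+$ at all stages. It is a compact subset of $G^+\cap\Wu_\varepsilon(v)$. We saw that every sequence is $(\delta/2)$-followed by a vector in $B_{[0,1]}(v,\delta)$. By (F3), the continuous coding map $F^{\rm u}\to\Omega^+$ is therefore onto. Let $\nu^{\rm u}$ be a probability measure on $F^{\rm u}$ which it sends to the product measure. For $w\in F^{\rm u}$ put
\[
 V_k(w)=g^{-t_k^+}\Wu_\rho(g^{t_k^+}w).
\]
Every vector in $V_k(w)$ $2\rho$-follows the sequence of $w$ up to stage $k$. So these sets are disjoint for different cylinders of depth $k$. The Jacobian of $g^t$ along unstable leaves is $e^{\Phi(\cdot,[0,t])}$, so by \eqref{e:growth} the leaf volume of $V_k(w)$ is at least $\exp(-\alpha_1S_k-E_k-o(S_k))$. A cylinder of depth $k$ in $\Omega^+$ has measure at most $\exp(-\alpha_1S_k+o(S_k))$.

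Let $r$ and $k$ be related as before. By \eqref{e:many} and \eqref{e:window}, the map $g^{t_k^+}$ multiplies the length of every path in $V_k(w)$ by at least $4^{S_k/(20L)}\ge1/r$. Hence $V_k(w)\subset\Wu_r(w)$. Given $x\in\Wu(v)$, choose one $w_i\in F^{\rm u}\cap\Wu_r(x)$ for each cylinder of depth $k$ that meets the image of this set. The sets $V_k(w_i)$ are disjoint and lie in $\Wu_{2r}(x)$, whose volume is at most $Cr^{n-1}$. With \eqref{e:loss} we obtain
\[
 \nu^{\rm u}(\Wu_r(x))\le e^{E_k+o(S_k)}\,Cr^{n-1}\le r^{n-1-C_0\theta-o(1)}.
\]
The mass distribution principle now gives the second assertion.
\end{proof}

\end{document}
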